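# A short barrier proof for coagulation with fast sedimentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristian and Velázquez (arXiv:2510.04270) state that a coagulation equation with sedimentation speed of order $1/\epsilon$ has mass-conserving solutions, with explicit pointwise bounds, on a time interval independent of $\epsilon$. We give a short, self-contained proof under weaker hypotheses. It uses one change of variables, one explicit weight and one fixed point argument. We also show that one of their bounds is false in the region $0<y<(v/3)^\alpha$, and that continuity in time in $L^\infty$ needs a condition on the data near $v=0$. We prove corrected versions of these two clauses, and all other assertions of their theorem in full.

## 1. Introduction

### 1.1 Setting

Let $0<\alpha<1$. For $y\in\mathbb R$ and $v>0$, consider

$$\partial_tH+\frac1\epsilon\,\partial_y[(v^\alpha-y)H]=Q(H,H)-a[H]H,\qquad H|_{t=0}=H_{\rm in},\tag{1}$$

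where

$$Q(f,g)(v)=\int_0^{v/2}K(v-w,w)f(v-w)g(w)\,dw,\qquad a[g](v)=\int_0^\infty K(v,w)g(w)\,dw .$$

We suppress $(y,t)$ when only the size varies. All functions are Borel. The kernel is symmetric and satisfies

$$0\le K(v,w)\le K_0(v^\gamma+w^\gamma),\qquad K(v-w,w)\le K(v,w)\quad(w\le v/2).\tag{2}$$

Throughout the paper,

$$s=e^{t/\epsilon},\qquad z=s(y-v^\alpha),\qquad u=|y|^{1/\alpha},\qquad \rho(v)=\frac1{1+v^b},$$

$$G=\frac{s\rho(v)}{1+|z|^m},\qquad E=\frac{s\rho(v)}{1+|z|}\,\frac{y}{v^\alpha}\,\mathbf 1_{\{0<y<v^\alpha\}} .$$

The data satisfy

$$0\le H_{\rm in}\le A\,G|_{t=0}.\tag{3}$$

The *characteristics* are the curves on which $z$ and $v$ are constant. A *mild solution* is a function $H\ge0$ such that

$$H(y,v,t)=s\,H_{\rm in}(v^\alpha+z,v)\,e^{-\int_0^ta[H]}+\int_0^te^{(t-t')/\epsilon}\,e^{-\int_{t'}^ta[H]}\,Q(H,H)\,dt',\tag{4}$$

with all time integrals taken along the characteristic through $(y,v,t)$. It *conserves mass* if $\iint vH\,dy\,dv$ is constant.

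### 1.2 Previous results

For a discrete version of the model, Galkin constructed solutions that are not known to conserve mass; see the account in [CNV]. Cristian, Niethammer and Velázquez [CNV] proved local existence of mass-conserving solutions for $\gamma<1+\alpha$. For (1), their result gives a time of order $\epsilon$.

The only treatment of times of order one that I know is that of Cristian and Velázquez [CV]. They assume (2), (3), $H_{\rm in}\in C^1$, $A\ge1$, and

$$1<\gamma<1+\alpha,\qquad b\ge\max\{\bar b(\gamma,\alpha),\,2\gamma+1\},\qquad m>\max\Big\{\frac{2(\gamma+1)}\alpha,\ \frac b\alpha+1\Big\},$$

where $\bar b\to\infty$ as $\gamma\to1+\alpha$.

Their main result [CV, Theorem 2.7] asserts that for small $\epsilon$ there is a mass-conserving mild solution in $C([0,T];L^\infty)$, with $T$ independent of $\epsilon$, that satisfies the following bounds. Here $M_1,M_2$ are independent of $A$ and $\epsilon$, $R=(M_1A\epsilon)^{-1/(m-1)}$, and $\kappa=1-3^{-\alpha}$.

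- **(I)** $H\le2AG$ if $z\ge-R$, or if $\kappa sv^\alpha\le R$.
- **(II)** $H\le 2M_1A^3\epsilon\,\rho(v)/|y-v^\alpha|$ if $z\le-R$ and $y\ge(v/3)^\alpha$.
- **(III)** $H\le M_2AG$ if $y\le(v/3)^\alpha$.

These are their terms $T_1,T_2,T_3$. Their display has an extra factor $1+v^b$ in front of $H$. This is a misprint: it would fail at $t=0$, and their proof works with $H\le T_1+T_2+T_3$. They regard $K_0$ as fixed, and their $M_1$ depends on it, as ours does.

From these bounds they deduce concentration on the curve $y=v^\alpha$ [CV, Theorem 2.12].

### 1.3 Results

**Theorem 1.** *Assume (2), (3) and*

$$1\le\gamma\le1+\alpha,\qquad b\ge2\gamma+1,\qquad m>1+2\gamma/\alpha .$$

*There are constants $M,c_*>0$, depending only on $\alpha,\gamma,b,m$ and with $Mc_*\le\frac12$, such that the following holds. If $0<\epsilon\le T:=c_*/(K_0A)$, then (1) has a mass-conserving mild solution on $[0,T]$ with*

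$$0\le H\le\tfrac32AG+MK_0A^2\epsilon\,E.\tag{5}$$

*If $H_{\rm in}$ is continuous, then $H\in C([0,T];L^\infty(\mathbb R\times(\eta,\infty)))$ for every $\eta>0$. One may take $\eta=0$ if the functions $H_{\rm in}(\cdot,v)$, $0<v\le1$, are also equicontinuous.*

The last condition holds if $\partial_yH_{\rm in}$ is bounded, or if $H_{\rm in}$ extends continuously to $v=0$.

**Corollary 2.** *This solution satisfies (I), it satisfies (II) with $A^2$ in place of $A^3$, and it satisfies (III) for $y\le0$. Moreover, every sequence $\epsilon\to0$ has a subsequence along which*

$$H_\epsilon(t)\overset{*}{\rightharpoonup}h_t(dv)\,\delta_{v^\alpha}(dy)\qquad\text{for all }t\in(0,T],$$

*where $t\mapsto h_t$ is a weak-$*$ continuous family of finite nonnegative measures.*

It remains to consider (III) for $0<y\le(v/3)^\alpha$.

**Theorem 3.** *Keep the hypotheses of Theorem 1, and let $k\ge1$ be an integer.*

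*(a) For each $\theta>k$, the solution of Theorem 1 satisfies*

$$H\le C A\,\big[G+(K_0A\epsilon)^kE\big]\qquad\text{for }y\le(v/\theta)^\alpha,$$

*where $C$ depends only on $\theta,k,\alpha,\gamma,b,m$.*

*(b) Let $K=v^\gamma+w^\gamma$, and fix a continuous $H_{\rm in}>0$, for instance $e^{-y^2-v}$. Let $H_\epsilon$ be any mild solutions on a fixed interval $[0,T]\subset[0,1]$ with $H_\epsilon\le C(G+\epsilon E)$ uniformly in $\epsilon$. Then on each compact subset of*

$$\Omega_k=\{y>0,\ u<v<(k+1)u,\ 0<t\le T\}$$

*we have $H_\epsilon\ge c\,\epsilon^k$ for some $c>0$ and all small $\epsilon$.*

For this example, the exact order of the solution is therefore $\epsilon^k$ at every point with $y>0$, $t>0$ and $k<v/u<k+1$.

**The statement in [CV] needs two corrections.**

1. *Bound (III) is false.* Bounds (I)–(III) imply $H_\epsilon\le C(G+\epsilon E)$ for small $\epsilon$. For the example above, Theorem 3(b) then gives $H_\epsilon(1,\frac72,t)\ge c\epsilon^3$ at any fixed small $t>0$. But (III) gives $O(e^{-(m-1)t/\epsilon})$ at this point. Taking larger $k$ shows that no other constant can replace $3$ in the cut-offs. Theorem 3(a) gives a correct version:
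$$H\le M_2A\,\big[G+(K_0A\epsilon)^2E\big]\qquad\text{if }y\le(v/3)^\alpha.\tag{III$'$}$$

2. *Continuity in $L^\infty$ up to $v=0$ needs a condition on the data*, such as the one in Theorem 1. Being $C^1$ on the open half-plane is not enough (Remark 8).

With these two corrections, the results above contain all of [CV, Theorem 2.7]. They also remove the conditions $b\ge\bar b$ and $m>b/\alpha+1$, include the endpoint $\gamma=1+\alpha$, and give a lifespan proportional to $1/A$.

### 1.4 The method

The proof in [CV] truncates the kernel, solves a sequence of linear problems, and runs a continuity argument. It estimates the products $T_iT_j$ region by region, and studies a nonlinear characteristic system together with its derivatives. It then proves convergence in time steps of length about $e^{-1/\epsilon}$.

We need none of these steps. Section 2 reduces existence to a single inequality for a barrier. Section 3 verifies that inequality by a change of variables in the band $u<v<3u$, $y>0$, and by an explicit weight elsewhere. Section 4 completes the proofs of Theorem 1 and Corollary 2. Section 5 is needed only for Theorem 3.

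The shape of the bound, a peak plus a tail of size $\epsilon/|y-v^\alpha|$, comes from [CV]. The use of (2) to cancel gain against loss is taken from [CNV, CV]. Barriers along free transport are classical for the Boltzmann equation [IS]. The change of variables is a transversality estimate in the spirit of [T], the weight resembles Alinhac's ghost weight [A], and the contraction is of Boyd–Wong type [BW]. No result from these papers is used.

### 1.5 Conventions

Replace $(H,K,t,\epsilon)$ by $(H/A,\ K/K_0,\ K_0At,\ K_0A\epsilon)$. This preserves (1) and leaves $s,z,G,E$ unchanged. So we may assume

$$A=K_0=1.$$

Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $\alpha,\gamma,b,m$.

A dot denotes the time derivative along a characteristic, so $\epsilon\dot y=v^\alpha-y$. Put

$$\mathcal Df=s\,\frac{d}{dt}\Big(\frac fs\Big).$$

Then (4) says that $(\mathcal D+a[H])H=Q(H,H)$ and $H(0)=H_{\rm in}$. Relations involving $\mathcal D$ are meant for almost every time on every characteristic. We have

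$$\mathcal DG=0,\qquad \mathcal DE=\frac{v^\alpha-y}{\epsilon y}\,E\ge0,\tag{6}$$

where the last expression is read as $0$ for $y\le0$.

We use the scalar comparison principle: if $f(0)\le V(0)$ and $(\mathcal D+a)f\le(\mathcal D+a)V$ on a characteristic, then $f\le V$ on it.

Finally, $z_1=s(y-(v-w)^\alpha)$ and $z_2=s(y-w^\alpha)$ denote the values of $z$ at the sizes $v-w$ and $w$.

## 2. A barrier gives a solution

Define

$$B(f,g)(v)=v^\gamma\int_0^{v/2}[f(v-w)-f(v)]_+\,g(w)\,dw .$$

Since $\gamma\ge1$, we have $K(v-w,w)\le v^\gamma$ and $K(v,w)\le(1+v)^\gamma(1+w)^\gamma$. Together with (2), this gives for $f,g\ge0$

$$Q(f,g)\le a[g]f+B(f,g),\qquad a[g]\le(1+v)^\gamma\int_0^\infty(1+w)^\gamma g\,dw.\tag{7}$$

**Proposition 4.** *Let $U>0$ be bounded on $\mathbb R\times(0,\infty)\times[0,T]$ and absolutely continuous along characteristics. Suppose that*

$$\mathcal DU\ge4B(U,U),\qquad \mu:=\sup_{y,t}\int_0^\infty(1+w)^{2\gamma}U\,dw<\infty.\tag{8}$$

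*If $0\le H_{\rm in}\le U(0)$, then there is exactly one mild solution with $0\le H\le U$.*

*Proof.* Let $X=\{g:0\le g\le U\}$, and write $B=B(U,U)$. For $g\in X$, let $f=\Gamma g$ be the right side of (4) with $g$ in place of $H$. Thus $f\ge0$ and

$$(\mathcal D+a[g])f=Q(g,g),\qquad f(0)=H_{\rm in}.$$

By (7) and (8), $Q(g,g)\le Q(U,g)\le a[g]U+B\le(\mathcal D+a[g])U$. Hence $\Gamma X\subset X$.

Put $\omega=e^{3\mu t}(1+v)^\gamma\ge1$ and $\|r\|=\sup|r|/(\omega U)$. In this norm $X$ is complete and has diameter at most $1$.

Take $g,\tilde g\in X$ with images $f,\tilde f$, and set $r=g-\tilde g$ and $d=\|r\|$. Then

$$(\mathcal D+a[g])(f-\tilde f)=Q(r,g)+Q(\tilde g,r)-a[r]\tilde f .\tag{9}$$

Since $\omega$ increases with $v$, (7) gives

$$|Q(r,g)|\le d\omega\,(a[g]U+B),\qquad |Q(\tilde g,r)|\le Q(U,|r|)\le a[|r|]U+d\omega B,\qquad a[|r|]\le d\mu\omega .$$

So the right side of (9) is at most $d\omega\,(a[g]U+2B+2\mu U)$ in absolute value. On the other hand, $a[g]\le\mu\omega$ and $\omega-\frac12\ge\frac\omega2$, so

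$$(\mathcal D+a[g])\big[(\omega-\tfrac12)U\big]=3\mu\omega U+(\omega-\tfrac12)(\mathcal DU+a[g]U)\ge\omega\,(a[g]U+2B+2\mu U).$$

Comparison, followed by the bound $|f-\tilde f|\le U$, yields

$$|f-\tilde f|\le d(\omega-\tfrac12)U\le d\omega U-\tfrac d2|f-\tilde f| .$$

Therefore $\|\Gamma g-\Gamma\tilde g\|\le 2d/(2+d)$.

By induction, the nested sets $\Gamma^nX$ have diameter at most $2/(n+2)$. Hence $\Gamma^n0$ converges, and its limit is the unique fixed point of the continuous map $\Gamma$. ∎

## 3. Construction of the barrier

Let $F=G+\delta E$, where

$$0<\delta\le1\qquad\text{and}\qquad s^\delta\le e\ \text{ on }[0,T].\tag{10}$$

The constants below do not depend on $\delta$. Put

$$\Phi(z)=(1+|z|)^{2\gamma/\alpha-m}+\delta(1+|z|)^{-1-\delta},\qquad\text{so that}\qquad\int_{\mathbb R}\Phi\le C .$$

**Lemma 5 (moments).** *We have*

$$(1+v+u)^{2\gamma}F\le Cs\,(1+v)^{2\gamma+\alpha-b}\,\Phi(z),\tag{11}$$

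$$\int_0^\infty(1+v+u)^{2\gamma}F\,dv\le C.\tag{12}$$

*Proof.* From $|y|\le v^\alpha+|z|$ we get $1+v+u\le C(1+v)(1+|z|)^{1/\alpha}$. This proves (11) for $G$.

Where $E\neq0$, we have $u<v$ and

$$1+|z|\le s(1+v^\alpha).\tag{13}$$

By (10), it follows that $(1+|z|)^\delta\le C(1+v)^\alpha$ there. This proves (11) for $\delta E$.

Since $b\ge2\gamma+1$, the right side of (11) is at most $Csv^{\alpha-1}\Phi(z)$. As $|\partial z/\partial v|=\alpha sv^{\alpha-1}$, integration gives (12). ∎

Define the band

$$\Sigma=\{(v/3)^\alpha<y<v^\alpha\}.$$

The next lemma bounds everything that collisions produce in it.

**Lemma 6 (inside the band).** *Let $P$ solve*

$$\mathcal DP=q:=\mathbf 1_\Sigma\,v^\gamma\int_0^{v/2}F(v-w)F(w)\,dw,\qquad P(0)=0.$$

*Then $0\le P\le C_1\epsilon E\,\mathbf 1_\Sigma$, where $C_1$ depends only on $\alpha,\gamma,b,m$.*

*Proof.* A characteristic that enters $\Sigma$ never leaves it, so $P=0$ outside $\Sigma$. In $\Sigma$ we have $u>v/3$, and always $v-w\ge v/2$. Thus (11) gives

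$$F(v-w)\le Cs(1+v)^{\alpha-b}\Phi(z_1),\qquad F(w)\le Cs(1+v)^{-2\gamma}\Phi(z_2).$$

Fix a characteristic $(z,v)$ and parametrize it by $s$, so that $dt=\epsilon\,ds/s$. On it, $P/s=\int(q/s)\,dt$ is at most

$$C\epsilon\,v^\gamma(1+v)^{\alpha-b-2\gamma}\iint\mathbf 1_\Sigma\,\Phi(z_1)\Phi(z_2)\,dw\,ds .$$

Here $z_i=z+s\,p_i(w)$, where

$$p_1=v^\alpha-(v-w)^\alpha,\qquad p_2=v^\alpha-w^\alpha .$$

On $(0,v/2)$ both functions are positive, $p_1$ is strictly increasing, and $p_2$ is strictly decreasing. Hence $(z_1-z)/(z_2-z)$ determines $w$, and the map $(s,w)\mapsto(z_1,z_2)$ is injective. In $\Sigma$, the absolute value of its Jacobian is

$$s(p_1'p_2-p_1p_2')\ge s\,p_1'p_2\ge c\,s\,v^{2\alpha-1}\ge c\,\frac{(1+|z|)\,v^{2\alpha-1}}{(1+v)^\alpha},$$

by (13). Changing variables, we obtain

$$\frac Ps\le C\epsilon\,\frac{v^{\gamma+1-2\alpha}(1+v)^{2\alpha-b-2\gamma}}{1+|z|}\Big(\int\Phi\Big)^2\le C\epsilon\,\frac{\rho(v)}{1+|z|},$$

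because $\gamma+1-2\alpha>0$ and $\gamma\ge1$. Since $y/v^\alpha\ge3^{-\alpha}$ in $\Sigma$, the claim follows. ∎

**Lemma 7 (outside the band).** *Let $\theta>2$. Suppose that $y\ge v^\alpha$ or $y\le(v/\theta)^\alpha$. If $f$ is a combination of $G$ and $E$ with nonnegative coefficients, then*

$$f(v-w)\le(1+C_\theta\,w/v)\,f(v)\qquad(0<w\le v/2).$$

*Proof.* When $v$ is replaced by $v-w$, the factors $\rho(v)$ and $v^{-\alpha}$ grow by at most a factor $1+Cw/v$.

If $y\ge v^\alpha$, then $z_1\ge z\ge0$ and $E$ vanishes at both sizes.

If $y\le(v/\theta)^\alpha$, then

$$|z_1|\ge(2^{-\alpha}-\theta^{-\alpha})sv^\alpha,\qquad |z|-|z_1|=s\big(v^\alpha-(v-w)^\alpha\big)\le sv^\alpha\,w/v .$$

So $|z|\le(1+C_\theta w/v)|z_1|$, which controls the remaining factors. ∎

Outside the band we use the weight

$$\phi(y,t)=2t+\epsilon\int_{-\infty}^y\frac{d\xi}{1+|\xi|^{1/\alpha}},\qquad 0\le\phi\le C(T+\epsilon).$$

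It does not depend on $v$. Since $y\le1+u$ and $0\le\gamma-1\le\alpha$,

$$\dot\phi=2+\frac{v^\alpha-y}{1+u}\ge1+\frac{v^\alpha}{1+u}\ge\frac{v^{\gamma-1}}{1+u}.$$

As $(w+u)(1+u)\le(1+w+u)^{2\gamma}$, estimate (12) gives

$$v^\gamma\int_0^\infty\frac{w+u}{v}\,F(w)\,dw\le C\dot\phi.\tag{14}$$

**The barrier.** Set

$$M=108\,C_1,\qquad\delta=M\epsilon/3,\qquad U=e^{L\phi}(F+36P).$$

The constant $L$ is chosen below and depends only on $\alpha,\gamma,b,m$. Given $L$, choose $c_*$ so small that $Mc_*\le\frac12$, and that $e^{L\phi}\le\frac32$ whenever $\epsilon\le T=c_*$. Then (10) holds and $36P\le\delta E$. Therefore

$$G\le U\le\tfrac32G+M\epsilon E\le3F.\tag{15}$$

By (6),

$$\mathcal DU\ge L\dot\phi\,U+36q .$$

We now check that the right side is at least $4B(U,U)$.

*In $\Sigma$*, (15) gives $4B(U,U)\le36q$.

*Outside $\Sigma$*, Lemma 7 applies with $\theta=3$. Also, $P(v-w)\ne0$ forces $v<6u$. Hence

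$$36P(v-w)\le\frac{6u}{v}F(v-w)\le C\,\frac uv\,F(v).$$

Since $\phi$ does not depend on $v$, it follows that

$$U(v-w)-U(v)\le C\,\frac{w+u}v\,U(v).$$

By (14) and (15), $4B(U,U)\le C_2\dot\phi\,U$, with $C_2$ independent of $L$. Take $L=C_2$.

This proves the first condition in (8). The second follows from (12) and (15). Proposition 4 now gives a mild solution satisfying (5).

## 4. Proofs of Theorem 1 and Corollary 2

**Mass conservation.** By (7), (12) and $\gamma+1\le2\gamma$,

$$\iint(1+v)\,a[H]H\,dv\,dy\le C\int_{\mathbb R}(1+u)^{-\gamma}\,dy\le C.\tag{16}$$

By Tonelli's theorem and the symmetry of $K$,

$$\int Q(H,H)\,dv=\tfrac12\int a[H]H\,dv,\qquad\int v\,Q(H,H)\,dv=\int v\,a[H]H\,dv .$$

Let $h=\int H\,dy$. Integrate $\frac d{dt}(H/s)=(Q(H,H)-a[H]H)/s$ in $t$ and $z$, using $dz=s\,dy$. For almost every $v$, this gives

$$h(v,t)-h(v,0)=\int_0^t\!\!\int\big(Q(H,H)-a[H]H\big)\,dy\,dt'.\tag{17}$$

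Multiplying by $v$ and integrating shows that mass is conserved.

**Continuity.** Let $H_{\rm in}$ be continuous. Suppose that $g\in X$ is continuous in $(y,t)$ for each $v$. Since $g\le Cs\rho$ and $b>\gamma+1$, dominated convergence shows that $(y,t)\mapsto g(y,\cdot,t)$ is continuous into $L^1((1+w)^\gamma dw)$. Hence $a[g]$ and $Q(g,g)$ are bounded and continuous in $(y,t)$, uniformly for $v$ in bounded sets. The formula for $\Gamma$ then gives:

> (∗) If $I$ is bounded and $\{H_{\rm in}(\cdot,v)\}_{v\in I}$ is equicontinuous, then so is $\{\Gamma g(\cdot,v,\cdot)\}_{v\in I}$.

Taking $I$ to be a point shows that every iterate $\Gamma^n0$ is continuous in $(y,t)$. The iterates converge uniformly, because $\omega U$ is bounded. So (∗) applies to $g=H=\Gamma H$.

Take $I=(\eta,N]$ with $N$ arbitrary. By (5), $H\to0$ as $|y|+v\to\infty$, uniformly in $t$. The stated continuity in $L^\infty$ follows, and Theorem 1 is proved. ∎

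**Proof of Corollary 2.** Restore $A$ and $K_0$, and set $M_1=2MK_0\kappa^{1-m}$. Then

$$(R/\kappa)^{m-1}=(2MK_0A\epsilon)^{-1}\ge1 .$$

In both cases of (I), either $E=0$ or $|z|\le R/\kappa$. Since $E\le\max\{1,|z|^{m-1}\}\,G$, the last term of (5) is at most $AG/2$. This proves (I).

If $z\le-R$, then

$$G\le\frac{M_1A\epsilon\,\rho(v)}{|y-v^\alpha|},\qquad E\le\frac{\rho(v)}{|y-v^\alpha|}.$$

Since $MK_0\le M_1/2$, (5) gives (II) with $A^2$. For $y\le0$ we have $E=0$, which gives (III).

By (11), the marginals satisfy $h_\epsilon\le C(1+v)^{\alpha-b}$, where $C$ may now depend on $A$ and $K_0$. By (16) and (17), they are Lipschitz in $t$ with values in $L^1$, uniformly in $\epsilon$. By the Arzelà–Ascoli theorem, a subsequence converges weak-$*$, for every $t$, to a weak-$*$ continuous family $h_t$.

Also, (5) gives

$$\iint|y-v^\alpha|\,H_\epsilon\,dy\,dv\le C(e^{-t/\epsilon}+\epsilon).$$

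Every $\varphi\in C_0(\mathbb R\times(0,\infty))$ is bounded and uniformly continuous. So for $t>0$ we get $\iint\varphi H_\epsilon\to\int\varphi(v^\alpha,v)\,h_t(dv)$. ∎

**Remark 8.** The condition at $v=0$ cannot be dropped. Take the $C^1$ datum $H_{\rm in}=\sin^2(y/v)\,G|_{t=0}$, and any mild solution with $H\le C(G+\epsilon E)$. By (4) and (12), for $v\le1$ and small $t$,

$$H(y,v,t)-H_{\rm in}(y,v)\ge c\,H_{\rm in}(v^\alpha+z,v)-H_{\rm in}(y,v),$$

with $c>0$ independent of $t$. The right side is continuous. At $y=0$ it equals $c\sin^2((s-1)v^{\alpha-1})(1+o(1))$ as $v\to0$. Hence $\|H(t)-H_{\rm in}\|_{L^\infty}\ge c$ for all small $t>0$.

## 5. Proof of Theorem 3

### 5.1 The upper bound

Again let $A=K_0=1$, and put $F_j=G+\epsilon^jE$. We use induction on $k$. The case $k=1$ is (5).

Assume the claim for $1,\dots,k$. Let $\theta=k+1+2\eta$ with $\eta>0$, and put $Z=\{y\le(v/\theta)^\alpha\}$. Constants may now depend on $k$ and $\theta$.

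*Step 1: the influx into $Z$.* We claim that

$$Q(H\mathbf 1_{Z^c},H)\le CF_k\qquad\text{on }Z.\tag{18}$$

The left side vanishes unless $y>0$ and $\theta u\le v<2\theta u$, so assume this. For any size $w'\in[(1+\eta)u,v]$, the numbers $w'$ and $v$ are comparable, and so are $w'^\alpha-y$ and $v^\alpha-y$. Hence $F_j(w')\le CF_j(v)$. We split the integral over $w$ into two parts.

If $v-w\ge(k+\eta)u$, then $H(v-w)\le CF_k(v)$ by induction. Also $v^\gamma\int H(w)\,dw\le C$ by (12), since $v<2\theta u$. So this part is at most $CF_k$.

Otherwise, $(1+\eta)u<w\le v-w<(k+\eta)u$. Then $j=\lfloor w/u-\eta\rfloor$ lies in $\{1,\dots,k-1\}$, and

$$w\ge(j+\eta)u,\qquad v-w\ge(k-j+\eta)u .$$

By induction,

$$H(w)H(v-w)\le C(F_jF_{k-j})(v)\le C\big((G+E)F_k\big)(v).$$

On $Z$ we have $v^{\gamma+1}(G+E)\le Cv^{\gamma+1-\alpha}\rho(v)\le C$. So this part is also at most $CF_k$, which proves (18).

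*Step 2: comparison in $Z$.* Let $V=e^{\lambda\phi}(G+\lambda\epsilon^{k+1}E)$. On $Z$, formula (6), Lemma 7 and (14) give

$$\mathcal DV\ge\lambda\dot\phi\,V+c\lambda\epsilon^kE,\qquad B(V,H)\le C\dot\phi\,V,$$

with constants independent of $\lambda$. Recall that $\dot\phi\ge1$ and $V\ge G$. For a large fixed $\lambda$, (7) and (18) therefore give

$$(\mathcal D+a[H])V\ge Q(V,H)+Q(H\mathbf 1_{Z^c},H)\qquad\text{on }Z.$$

Subtracting this from the equation for $H$, we obtain

$$(\mathcal D+a[H])(H-V)\le Q\big((H-V)_+\mathbf 1_Z,H\big)\qquad\text{on }Z .$$

Backward characteristics starting in $Z$ stay in $Z$, and $H(0)\le V(0)$. Let $n(t)$ be the supremum of $(H-V)_+$ over $Z\cap\{v\le N\}$ up to time $t$. It is finite, and the last inequality with (12) gives $n(t)\le C_{N,\epsilon}\int_0^tn$. By Gronwall's lemma, $n=0$.

Since $N$ is arbitrary, $H\le V\le CF_{k+1}$ on $Z$. ∎

The influx (18) is the term omitted in [CV, Proposition 4.1]. That proof applies comparison in $\{y\le(v/3)^\alpha\}$ alone, although the gain term there involves points $(y,v-w)$ outside this set.

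### 5.2 The lower bound

Constants may now depend on the data and on the compact set, but not on $\epsilon$. All sizes used below lie in a fixed compact subset of $(0,\infty)$, so $K\ge c$. By (12) with $\delta=\epsilon$, we have $a[H]\le C$ for these sizes. The first term of (4) therefore gives

$$H\ge cs\qquad\text{where }|z|\le1.\tag{19}$$

Take $(y,v,t)$ in the given compact subset of $\Omega_k$. Follow its characteristic backwards, and use primes for values along it. Since $v^\alpha-y\ge c$, it reaches $y'=0$ within time $C\epsilon$. For small $\epsilon$, on this stretch we have $t'\ge t/2$, $s'$ is comparable to $s$, and the speed is comparable to $1/\epsilon$. By (4),

$$H(y,v,t)\ge c\int_{\text{stretch}}Q(H,H)\,dt'.\tag{20}$$

*The case $k=1$.* Here $y>(v/2)^\alpha$. So the stretch spends time at least $c\epsilon/s$ in the range

$$(v/2)^\alpha-\frac1{2s}\le y'\le(v/2)^\alpha .$$

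There, (19) applies to both sizes $w$ and $v-w$ whenever $0\le v/2-w\le c/s$. Hence $Q(H,H)\ge cs$, and (20) gives $H\ge c\epsilon$.

*From $k$ to $k+1$.* Choose $0<\eta<\frac14$ such that $v/u\le k+2-2\eta$ on the given compact subset of $\Omega_{k+1}$. The stretch spends time at least $c\epsilon$ in the range

$$k+2-2\eta\le v/u'\le k+2-\eta .$$

There, the sizes $w$ with $|w^\alpha-y'|\le1/s$ fill an interval of length at least $c/s$. On this interval $H(w)\ge cs$ by (19), and $w/u'\to1$ uniformly as $\epsilon\to0$. So for small $\epsilon$ we have $w<v/2$ and

$$k+1-3\eta\le\frac{v-w}{u'}\le k+1-\frac\eta2 .$$

The points $(y',v-w,t')$ thus lie in a fixed compact subset of $\Omega_k$, where $H\ge c\epsilon^k$ by induction. Hence $Q(H,H)\ge c\epsilon^k$, and (20) gives $H\ge c\epsilon^{k+1}$. ∎
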